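\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\arrowp}{\mathop{\longrightarrow}_{\mathcal P}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf On Wong--Zakai approximations of reflected Stratonovich equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the limit points of the standard Wong--Zakai scheme for reflected equations driven by an arbitrary semimartingale, in domains satisfying the Lions--Sznitman conditions (A) and (B). In planar domains, and in piecewise $C^{1,1}$ domains of any dimension, the limit equation has a unique strong solution and the scheme converges, with no restriction on the jumps. In every dimension $d\ge3$ and for every $\alpha<1$, uniqueness and convergence can fail in a convex $C^{1,\alpha}$ domain.
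\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a domain and let $Z$ be an $m$-dimensional semimartingale. Denote by $\bar Z^n$ the linear interpolations of $Z$ along partitions whose mesh tends to zero. This paper concerns the convergence of the solutions of the normally reflected ordinary equations
\begin{equation}\label{wz}
\bar X^n_t=X_0+\int_0^tf(\bar X^n_s)\,d\bar Z^n_s+\bar K^n_t,\qquad t\ge0.
\end{equation}

Without reflection the problem goes back to Wong and Zakai \cite{WZ}. For a general semimartingale the limit solves the canonical equation of Marcus \cite{Mar}, as was shown by Kurtz, Pardoux and Protter \cite{KPP}; see also \cite{CF}. Reflected equations driven by Brownian motion were treated in \cite{DP,Pe,ES,AS,Zh}, and by Aida \cite{Ai} under conditions (A) and (B) alone. S\l omi\'nski \cite[Theorem 4.2]{Sl} proved that under (A) and (B) the scheme \eqref{wz} converges for every \emph{continuous} semimartingale.

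For discontinuous $Z$ two reflected Stratonovich equations have been studied. In \cite{Sl} a Marcus jump is followed by projection onto $\bar D$, which requires an upper bound on the jumps when $D$ is not convex. By \cite[Remark 4.3]{Sl}, that equation does not describe the limit of \eqref{wz}. In the equation of Kohatsu-Higa \cite{KH} the jump itself keeps the solution in $\bar D$. He proved existence and uniqueness when $\sum_{s\le t}|\Delta Z_s|<\infty$. This excludes, for instance, stable processes of index in $[1,2)$.

We ask whether continuity can simply be dropped from S\l omi\'nski's theorem. We first show that for every $Z$ and every domain satisfying (A) and (B), the scheme sampled on its grid is tight, and that its limit points solve an equation of Kohatsu-Higa's type. Our main result, Theorem \ref{main}, says that for $f$ of class $C^{1,1}$ this equation has a unique strong solution, to which the scheme converges in probability, in each of the following cases:
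\begin{itemize}
\item $d=2$, with $Z$ arbitrary and no further condition on $D$;
\item $D$ is piecewise $C^{1,1}$ in the sense of condition (P) below, with $d$ and $Z$ arbitrary (this includes all convex polyhedra);
\item the jumps of $Z$ are summable.
\end{itemize}
The last case is the setting of \cite{KH}, and we include it for completeness. Theorem \ref{counter} shows that each case is optimal in its own scale. Dimension $2$ cannot be replaced by $3$. The class $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ for any $\alpha<1$. Summability cannot be replaced by $\sum|\Delta Z_s|^p<\infty$ for any $p>1$. In particular, the Wong--Zakai theorem holds for all semimartingales and all domains satisfying (A) and (B) if and only if $d\le2$.

The difficulty is that during a jump of size $h$ the reflection can turn the difference of two solutions through a large angle. This produces an error of order $h$, rather than $h^2$, in It\^o's formula for their squared distance. We show that in the first two cases such a turn shortens the difference enough to absorb the error. Estimates of displacement by loss of squared norm are familiar for products of projections; see Kirchheim, Kopeck\'a and M\"uller \cite{KKM}. In our example a twisted boundary turns the difference with almost no loss. As in Gassiat's example \cite{Ga} for rough signals, a second solution arises from infinitely many small gains accumulating at time $0$. Here, however, the signal is a semimartingale.

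Section 2 introduces the limit equation. Section 3 contains the geometric estimates and pathwise uniqueness. Convergence is proved in Section 4, and the example is constructed in Section 5.

Spaces of c\`adl\`ag paths carry the Skorokhod topology $J_1$. We write $|k|_t$ for the variation of $k$ on $[0,t]$, $k^c$ for its continuous part, and $\osc(y,I)=\sup_{s,t\in I}|y_t-y_s|$. The matrix of quadratic covariations of $Z$ is $[Z]$, and $\arrowp$ denotes convergence in probability. Positive constants $c,C$ may change from line to line.

\section{Preliminaries}

For $x\in\partial D$ let $\cN_{x,r}$ be the set of unit vectors $n$ with $B(x-rn,r)\cap D=\emptyset$, and put $\cN_x=\bigcup_{r>0}\cN_{x,r}$. A unit vector $n$ belongs to $\cN_{x,r}$ exactly when
\begin{equation}\label{normal}
\ip{p-x}{n}+\frac1{2r}|p-x|^2\ge0\quad\text{for all }p\in\bar D.
\end{equation}
Throughout Sections 2--4 we assume the following conditions, the first two of which come from \cite{LSz,Sa}.
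\begin{itemize}
\item[(A)] For some $r_0\in(0,\infty)$ we have $\cN_x=\cN_{x,r_0}\ne\emptyset$ at all $x\in\partial D$.
\item[(B)] For some $\delta>0$ and $\beta\ge1$, each $x\in\partial D$ admits a unit vector $l_x$ such that $\ip{l_x}{n}\ge1/\beta$ whenever $n\in\cN_y$ and $y\in B(x,\delta)\cap\partial D$.
\item[(F)] $f\in C^1(\R^d,\R^{d\times m})$, and $f$ and $f'$ are bounded.
\end{itemize}
In \cite{Sl} it is $f'f$, rather than $f'$, that is assumed bounded. This makes no difference for bounded $D$.

For continuous $y$ with $y_0\in\bar D$, the Skorokhod problem asks for a continuous pair $(x,k)$ such that $x=y+k$ lies in $\bar D$, $k_0=0$, and $dk=n\,d|k|$, where $x_t\in\partial D$ and $n_t\in\cN_{x_t}$ for $d|k|$-a.e.\ $t$. It has a unique solution, and so do reflected ordinary equations with bounded Lipschitz coefficients \cite{Sa}. On every interval the variation of $k$ is at most that of $y$ \cite[Lemma 2.2]{Sl}. We need the following local form of Saisho's estimate.

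\begin{lemma}\label{var}
There are $\ep_0,C>0$, depending only on $D$, such that $\omega:=\osc(y,[s,t])\le\ep_0$ implies $|k|_t-|k|_s\le C\omega$.
\end{lemma}
\begin{proof}
We may assume that $x_s\in\partial D$. Put $\delta'=\min(\delta/2,r_0/(4\beta))$ and let $\ep_0\le\delta'$. Let $t'$ be the first time in $[s,t]$ at which $|x_{t'}-x_s|=\delta'$, or $t'=t$ if there is none. Set $M=\max_{[s,t']}|x-x_s|$ and $V=|k|_{t'}-|k|_s$. By (B), $V\le\beta(M+\omega)\le r_0/2$. The identity
\[
|x_u-x_s|^2=|y_u-y_s|^2+2\int_s^u\ip{x_r-x_s}{dk_r}+2\int_s^u\ip{y_u-y_r}{dk_r}
\]
and \eqref{normal} give $M^2\le\omega^2+M^2/2+2\beta\omega(M+\omega)$. Hence $M+V\le C\omega$. For small $\ep_0$ this forces $t'=t$.
\end{proof}

For $x\in\bar D$ and $z\in\R^m$ let $(y,k)=(y^{x,z},k^{x,z})$ solve the reflected equation
\[
y_u=x+\int_0^uf(y_r)z\,dr+k_u,\qquad 0\le u\le1.
\]
Put
\[
\vf(x,z)=y_1,\quad \kappa(x,z)=k_1,\quad \ell(x,z)=|k|_1,\quad R(x,z)=\int_0^1(f(y_u)-f(x))z\,du,
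\]
so that $\vf=x+f(x)z+R+\kappa$. We denote by $f'f(x)$ the $\R^d$-valued bilinear form with coefficients $\sum_l\partial_lf_{ij}(x)f_{lk}(x)$.

\begin{lemma}\label{ode}
{\rm(i)} The function $k$ is Lipschitz. For a.e.\ $u$, either $a:=\dot k_u=0$, or $n=a/|a|\in\cN_{y_u}$ and $a=-\ip{f(y_u)z}{n}n$. In particular, $|a|$ and $|\dot y_u|$ are at most $|f(y_u)z|$.

{\rm(ii)} We have $\sup_u|y^{x,z}_u-y^{x',z'}_u|\le e^{C(|z|+|z'|)}(|x-x'|+C|z-z'|)$. Hence $\vf$, $R$ and $\kappa$ are continuous.

{\rm(iii)} We have $|R(x,z)|\le C|z|^2$. The function $\tilde R(x,z)=R(x,z)-\frac12f'f(x)[z,z]$ satisfies $|\tilde R|\le C|z|\ell(x,z)+o(|z|^2)$ as $z\to0$, locally uniformly in $x$.

{\rm(iv)} If $2\|f\|_\infty|z|<\delta$, then $\ell(x,z)\le\beta|\kappa(x,z)|$.
\end{lemma}
\begin{proof}
The Lipschitz property follows from the variation bound quoted above. Taking $p=y_r$ in \eqref{normal} and letting $r\to u$ from both sides gives $\ip{\dot y_u}{n}=0$, which proves (i). By (i) and \eqref{normal}, the difference $v$ of the two paths in (ii) satisfies
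\[
\ip{v}{\dot v}\le C(|z|+|z'|)|v|^2+C|z-z'||v|,
\]
and Gronwall's lemma applies. Part (iii) follows from Taylor's formula and $y_u-x=uf(x)z+k_u+O(|z|^2)$. Part (iv) follows from (B) at any boundary point visited by $y$.
\end{proof}

Let $Z$ be a semimartingale with $Z_0=0$ for a filtration $(\mathcal F_t)$ satisfying the usual conditions, and let $X_0\in\bar D$ be $\mathcal F_0$-measurable. Our limit equation is
\begin{equation}\label{sde}
X_t=X_0+\int_0^tf(X_{s-})\,dZ_s+\frac12\int_0^tf'f(X_{s-})\,d[Z]^c_s+\sum_{s\le t}R(X_{s-},\Delta Z_s)+K_t.
\end{equation}
A \emph{strong solution} is an adapted c\`adl\`ag pair $(X,K)$ satisfying \eqref{sde} such that $X$ lies in $\bar D$, $K$ has locally finite variation, $K_0=0$, and
\begin{equation}\label{refl}
\Delta K_t=\kappa(X_{t-},\Delta Z_t),\qquad dK^c_t=n_t\,d|K^c|_t,
\end{equation}
where $X_t\in\partial D$ and $n_t\in\cN_{X_t}$ for $d|K^c|$-a.e.\ $t$. Thus $X_t=\vf(X_{t-},\Delta Z_t)$. By Lemma \ref{ode}(iv), the process
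\begin{equation}\label{Lambda}
\Lambda_t=|K^c|_t+\sum_{s\le t}\ell(X_{s-},\Delta Z_s)
\end{equation}
is finite. A \emph{weak solution} is such a pair on some filtered space on which $(X_0,Z)$ has the given law and $Z$ is a semimartingale. For continuous $Z$, \eqref{sde} is the usual reflected Stratonovich equation.

\section{Pathwise uniqueness}

We call $D$ \emph{piecewise $C^{1,1}$} if it satisfies the following condition.
\begin{itemize}
\item[(P)] Each boundary point has a neighbourhood $U$ carrying finitely many Lipschitz unit vector fields $\nu_1,\dots,\nu_J$ with two properties. Every subfamily has constant rank on $U$. For $x\in U\cap\partial D$, every $n\in\cN_x$ is a nonnegative combination of those $\nu_i(x)$ that belong to $\cN_x$.
\end{itemize}
This holds for $C^{1,1}$ domains, for their finite transversal intersections, for all convex polyhedra, and whenever $d=1$.

Fix $N$ and consider $x,x'\in\bar D$ and $z\in\R^m$ of norm at most $N$. Constants may now depend on $N$. Write
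\[
g=f(\cdot)z,\quad y=y^{x,z},\quad y'=y^{x',z},\quad a=\dot k^{x,z},\quad b=\dot k^{x',z},\quad v=y-y'.
\]
Set $h=|z|$, $\rho=|x-x'|$ and $\ell=\ell(x,z)+\ell(x',z)$. Then $|v|\le e^{Ch}\rho$ and $\dot v=a-b+O(h\rho)$. We shall compare the quantities
\[
\eta=\sup_{u\le1}|v_u-v_0|,\qquad
\cD=\int_0^1\big(|\ip va|+|\ip vb|\big)\,du,\qquad
E=\big(\cD+\rho^2(h^2+\ell)\big)^{1/2}.
\]

\begin{lemma}\label{piece}
Assume {\rm(P)}. There are $h_0,C>0$ such that $\eta\le CE$ whenever $\rho\le h\le h_0$.
\end{lemma}
\begin{proof}
For $I\subset\{1,\dots,J\}$ let $P_I(p)$ be the orthogonal projection onto the span of the vectors $\nu_i(p)$, $i\in I$. A subfamily that is a basis of this span at one point remains a basis nearby. After shrinking the neighbourhoods in (P), we may therefore assume that each $P_I$ is Lipschitz and that
\begin{equation}\label{basis}
|P_I(p)w|\le C\max_{i\in I}|\ip w{\nu_i(p)}|,\qquad w\in\R^d.
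\end{equation}
If neither path meets $\partial D$, then $\eta\le Ch\rho$. Otherwise, for small $h_0$, both lie in one of finitely many such neighbourhoods.

Write measurably $a=\sum\lambda_i\nu_i(y)$ and $b=\sum\lambda_i'\nu_i(y')$ as in (P). By (B), $\sum\lambda_i\le\beta|a|$ and $\sum\lambda'_i\le\beta|b|$. The numbers $\lambda_i\ip v{\nu_i(y)}$ add up to $\ip va$, and by \eqref{normal} each is at most $C\rho^2|a|$. Their absolute values thus add up to at most $|\ip va|+C\rho^2|a|$. The same argument applies to $-\lambda_i'\ip v{\nu_i(y')}$. With $\mu_i=\lambda_i-\lambda_i'$ and $\nu_i=\nu_i(y_u)$ we obtain
\begin{equation}\label{mu}
\dot v=\sum_i\mu_i\nu_i+O(h\rho),\qquad \int_0^1\sum_i|\mu_i\ip v{\nu_i}|\,du\le CE^2.
\end{equation}

Let $M$ be large and suppose that $\eta>M^{J+1}E$. Constants below do not depend on $M$. By the pigeonhole principle there is $s\in\{\eta M^{-1},\dots,\eta M^{-J-1}\}$ such that $(s,Ms]$ contains none of the numbers $c_i=|\ip{v_0}{\nu_i(x)}|$. Note that $h\rho\le E\le s$. Put $I=\{i:c_i\le s\}$, and let $\tau$ be the first time at which $|v_\tau-v_0|=Ms/4$.

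For $i\notin I$ and $u\le\tau$ we have $|\ip{v_u}{\nu_i}|\ge3Ms/4-Ch\rho\ge s$. Hence \eqref{mu} gives $\sum_{i\notin I}\int_0^\tau|\mu_i|\,du\le Cs$. Put $w=P_I(y)v$. Since $|\dot y|\le Ch$, it follows that
\[
\int_0^\tau\Big|\dot w-\sum_{i\in I}\mu_i\nu_i\Big|\,du+\int_0^\tau|\dot v-\dot w|\,du\le Cs.
\]
We have $\ip w{\nu_i}=\ip v{\nu_i}$ for $i\in I$, and $|w_0|\le Cs$ by \eqref{basis}. Using \eqref{mu} again, we get
\[
\sup_{u\le\tau}|w_u|^2\le Cs^2+Cs\sup_{u\le\tau}|w_u|.
\]
Thus $|w|\le Cs$ on $[0,\tau]$, and $Ms/4=|v_\tau-v_0|\le Cs$. This is impossible for large $M$.
\end{proof}

In the plane we use instead that the size of the reflecting force is almost nondecreasing.

\begin{lemma}\label{plane}
Assume $d=2$. There are $h_0,C>0$ such that $\eta\le CE$ whenever $\rho\le h\le h_0$.
\end{lemma}
\begin{proof}
By symmetry let $G:=|g(x)|\ge|g(x')|$. If $G=0$, both paths are constant, so assume $G>0$. For small $h_0$, Lemma \ref{ode} and Gronwall's lemma give $|v|\le2\rho$,
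\[
|\dot y|\le|g(y)|\le2G,\qquad |\dot y'|\le|g(y')|\le2G.
\]
Also $G\le Ch$.

\emph{Step 1.} We claim that for $u<u'$ outside a null set,
\begin{equation}\label{mono}
|a_{u'}|\ge|a_u|-ChG,\qquad |b_{u'}|\ge|b_u|-ChG.
\end{equation}
If $a_u\ne0$ and $n=a_u/|a_u|$, then $\ip{g(y_u)}n=-|a_u|$. By \eqref{normal},
\[
-CG^2(u'-u)^2\le\ip{y_{u'}-y_u}n\le\int_u^{u'}\big(|a_r|-|a_u|+ChG(r-u)\big)\,dr.
\]
Hence, for a suitable $C_1$, the function $F(u)=\int_0^u|a_r|\,dr+C_1hGu^2$ satisfies
\[
F(u')-F(u)\ge(u'-u)\dot F(u)
\]
for a.e.\ $u$ and all $u'>u$. This also holds when $a_u=0$. Differentiation now shows that $(F(u')-F(u))/(u'-u)$ is nondecreasing in $u<u'$. Therefore $\dot F(u)\le\dot F(u')$, which is the claim for $a$. The proof for $b$ is the same.

\emph{Step 2.} Suppose that $\eta>ME$ with $M$ large. Constants below do not depend on $M$. We have $E\le\eta\le3\rho$ and $\big||v_u|^2-\rho^2\big|\le Ch\rho^2+2\cD$, so $\big||v_u|-\rho\big|\le CE$. Consequently $|v|\ge\rho/2$, and $w=v/|v|$ satisfies
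\[
\sup_u|w_u-w_0|\ge\vartheta:=\eta/(2\rho),\qquad \vartheta\le3/2.
\]
Let $\psi_u$ be a continuous determination of the angle from $g(x)$ to $w_u$. Its range contains an interval of length $\vartheta$. It therefore contains one of length $\vartheta/6$ at distance at least $\vartheta/6$ from $\pi\mathbb Z$. Choose a time interval $[u_0,u_1]$ during which $\psi$ crosses this last interval without leaving it, and put $s=\min_{[u_0,u_1]}|\sin\psi|$. Then $|\sin\psi|\le3s$ on $[u_0,u_1]$, and
\begin{equation}\label{cross}
|v_{u_1}-v_{u_0}|\ge c\eta,\qquad s\rho\ge c\eta\ge cME,\qquad h\le Cs/M.
\end{equation}

\emph{Step 3.} Let $w^\perp$ be $w$ rotated by a right angle, and put $a^*=-\ip{g(y)}{w^\perp}w^\perp$. Since $|g(y)-g(x)|\le ChG$, we have $Gs/2\le|a^*|\le4Gs$ on $[u_0,u_1]$. For a unit vector $n$, the projections onto $\R n$ and $\R w^\perp$ differ in norm by $|\ip nw|$. Lemma \ref{ode}(i) thus yields
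\begin{equation}\label{dich}
|a|\,|a-a^*|\le\frac{CG}\rho|\ip va|,\qquad |b|\,|b-a^*|\le\frac{CG}\rho|\ip vb|+Ch\rho|b|.
\end{equation}
Let $t_a$ be the essential infimum of $\{u\in[u_0,u_1]:|a_u|>Gs/4\}$, with $t_a=u_1$ if this set is null. Define $t_b$ likewise. Almost everywhere on $[u_0,t_a]$ we have $|a|\le Gs/4\le|a-a^*|$. Almost everywhere on $[t_a,u_1]$ we have $|a|\ge Gs/8$, by \eqref{mono} and \eqref{cross}. The same holds for $b$. Dividing in \eqref{dich} by the factor that is bounded below, we find
\begin{equation}\label{switch}
\int_{u_0}^{u_1}\big(|a-\mathbf 1_{u>t_a}a^*|+|b-\mathbf 1_{u>t_b}a^*|\big)\,du\le C\Big(\frac{\cD}{s\rho}+h\rho\Big)\le CE.
\end{equation}
With $T=|t_a-t_b|$ it follows that
\begin{equation}\label{disp}
c\eta\le|v_{u_1}-v_{u_0}|\le CE+4GsT.
\end{equation}

\emph{Step 4.} We show that $GsT\le CE$. Suppose that $t_a<t_b$; the other case is treated by exchanging the paths. For a.e.\ $u\in(t_a,t_b)$ apply \eqref{normal} at $y_u$, with $n=a_u/|a_u|$ and $p=y'_{t_b}$. Since $\rho^2\le h\rho\le E$ and $G\le Ch$, this gives
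\[
-CE-ChG(t_b-u)\le-\ip{v_u}n+\int_u^{t_b}\ip{g(y'_r)+b_r}n\,dr.
\]
Here $\ip{g(y'_r)}n\le-|a_u|+Ch(\rho+G)$, and $\int_u^{t_b}|b_r|\,dr\le CE$ by \eqref{switch}. Hence
\[
|\ip{v_u}n|\ge(t_b-u)Gs/16-CE.
\]
As $|a_u|\ge Gs/8$, integration gives $E^2\ge\cD\ge(GsT)^2/256-CE\,GsT$. Thus $GsT\le CE$, and \eqref{disp} contradicts $\eta>ME$ for large $M$.
\end{proof}

Define
\[
Q(x,x',z)=|\vf(x,z)-\vf(x',z)|^2-|x-x'|^2-2\ip{x-x'}{(f(x)-f(x'))z}.
\]

\begin{corollary}\label{step}
We always have $Q\le C\rho^2h$. If $f'$ is locally Lipschitz, and either $d=2$ or {\rm(P)} holds, then $Q\le C\rho^2(h^2+\ell)$.
\end{corollary}
\begin{proof}
The first bound follows from Lemma \ref{ode}(ii). It implies the second for $h>h_0$, so let $h\le h_0$. By \eqref{normal},
\[
\ip v{a-b}\le-|\ip va|-|\ip vb|+C\rho^2(|a|+|b|).
\]
Write $g(y_u)-g(y'_u)=A_uv_u$, where $A_u=\int_0^1g'(y'_u+rv_u)\,dr$. Then $\|A_u\|\le Ch$ and $\|A_u-A_0\|\le Ch^2$. Integrating $\ip v{\dot v}$, we obtain
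\[
\tfrac12Q\le Ch\rho\eta-\cD+C\rho^2(h^2+\ell).
\]
If $h\le\rho$, use $\eta\le Ch\rho+\ell$. If $\rho\le h$, Lemma \ref{piece} or Lemma \ref{plane} gives $Ch\rho\eta\le E^2+Ch^2\rho^2$, and the term $\cD$ cancels.
\end{proof}

We shall use the following three alternative hypotheses.
\begin{itemize}
\item[(U1)] $d=2$ and $f'$ is locally Lipschitz.
\item[(U2)] (P) holds and $f'$ is locally Lipschitz.
\item[(U3)] $\sum_{s\le t}|\Delta Z_s|<\infty$ a.s.\ for every $t$, and $f'f$ is locally Lipschitz.
\end{itemize}

\begin{theorem}\label{uniq}
Under any of {\rm(U1)--(U3)}, two solutions of \eqref{sde} on the same filtered space, with the same $X_0$ and $Z$, are indistinguishable.
\end{theorem}
\begin{proof}
Let $(X,K)$ and $(X',K')$ be solutions, let $\Lambda,\Lambda'$ be given by \eqref{Lambda}, and put $U=|X-X'|^2$. Define a bounded predictable row vector by
\[
H=2U_-^{-1}(X_--X'_-)^\top(f(X_-)-f(X'_-)),
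\]
with $H=0$ where $U_-=0$. It\^o's formula gives
\[
U_t=\int_0^tU_{s-}H_s\,dZ_s+V_t+\sum_{s\le t}Q(X_{s-},X'_{s-},\Delta Z_s),
\]
where the sum converges absolutely and $V$ is continuous and of finite variation. While the solutions stay in a fixed ball, \eqref{normal} and the local Lipschitz property of $f$ and $f'f$ give
\[
dV\le CU_-\,d(\tr[Z]^c+|K^c|+|K'^c|).
\]
By Corollary \ref{step}, the jump terms are locally at most $CU_-\Delta(\tr[Z]+\Lambda+\Lambda')$ under (U1) or (U2), and at most $CU_-|\Delta Z|$ under (U3).

There are therefore nondecreasing adapted c\`adl\`ag processes $A,B$, starting at $0$, such that
\[
U=\int_0^\cdot U_-\,dS-B,\qquad S=\int_0^\cdot H\,dZ+A.
\]
By increasing $A$ and $B$ we may assume that $\Delta A\ge(H\Delta Z)^2$. Then $\Delta S>-1$, so the stochastic exponential $\mathcal E=\mathcal E(S)$ is positive. Solving the linear equation gives
\[
U_t=-\mathcal E_t\int_0^t\mathcal E_s^{-1}\,dB_s\le0.
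\]
Hence $X=X'$, and then $K=K'$.
\end{proof}

\section{Convergence of Wong--Zakai approximations}

Let $0=t^n_0<t^n_1<\cdots$ be deterministic partitions of $[0,\infty)$ with mesh tending to $0$, and put $\pi^n_t=\max\{t^n_k:t^n_k\le t\}$. For the solution of \eqref{wz} set
\[
(Z^n,X^n,K^n,\Lambda^n)_t=(Z,\bar X^n,\bar K^n,|\bar K^n|)_{\pi^n_t}.
\]
These are step processes adapted to $(\mathcal F_{\pi^n_t})$. They satisfy
\begin{equation}\label{disc}
\begin{gathered}
X^n_t=X_0+\int_0^tf(X^n_{s-})\,dZ^n_s+\sum_{s\le t}R(X^n_{s-},\Delta Z^n_s)+K^n_t,\\
\Delta K^n=\kappa(X^n_-,\Delta Z^n),\qquad \Delta\Lambda^n=\ell(X^n_-,\Delta Z^n).
\end{gathered}
\end{equation}

We have $Z^n\to Z$ a.s.\ in $J_1$. Moreover $\{Z^n\}$ satisfies condition (UT): on each bounded interval, the integrals against $Z^n$ of elementary predictable processes bounded by $1$ form a tight family. Indeed, they are integrals of the same kind against $Z$. We use two standard facts about sequences satisfying (UT), in which $U^n,H^n$ are adapted and c\`adl\`ag.
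\begin{itemize}
\item[(a)] If $\{(U^n,Z^n)\}$ is tight and the $H^n$ are uniformly bounded, then $\{(U^n,Z^n,\int H^n_-dZ^n)\}$ is tight \cite[Section 4]{KP}, \cite{MS}.
\item[(b)] If $(U^n,H^n,Z^n)\to(U,H,Z)$ in law, then $Z$ is a semimartingale for the filtration generated by the limit. The convergence holds jointly with $\int H^n_-dZ^n\to\int H_-dZ$ and $[Z^n]\to[Z]$ \cite{JMP,KP}.
\end{itemize}
The passage through (UT) and the Gy\"ongy--Krylov criterion follows the plan of \cite[Section 3]{Sl}.

\begin{theorem}\label{weak}
Assume {\rm(A)}, {\rm(B)} and {\rm(F)}. For every semimartingale $Z$, the sequence $\{(X^n,K^n,Z^n)\}$ is tight in $J_1$, and each of its limit points is a weak solution of \eqref{sde}.
\end{theorem}
\begin{proof}
Put $I^n=\int f(X^n_-)\,dZ^n$. By (a) and (b), the processes $W^n=(Z^n,[Z^n],I^n)$ are tight. The pair $(\bar X^n,\bar K^n)$ solves the Skorokhod problem for $\bar Y^n=X_0+\int f(\bar X^n)\,d\bar Z^n$. Since $f$ is bounded and $|R|\le C|z|^2$,
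\[
\osc(\bar Y^n,[\pi^n_s,\pi^n_t])\le C\osc(W^n,[s,t]).
\]
By Lemma \ref{var},
\[
\osc((\Lambda^n,K^n,X^n),[s,t])\le C\osc(W^n,[s,t])
\]
whenever the last oscillation is at most a fixed $c>0$. Also, every jump of $(\Lambda^n,K^n,X^n)$ is bounded by $C|\Delta Z^n|$. The compactness criterion for $J_1$ now shows that $\{(W^n,\Lambda^n,K^n,X^n)\}$ is tight.

By (b), any limit point has the form $(Z,[Z],\int f(X_-)dZ,\Lambda^*,K,X)$. By Skorokhod's representation theorem we may assume a.s.\ convergence. After a pathwise change of time, we may assume that it is locally uniform. Clearly $|dK|\le d\Lambda^*$.

Stieltjes integrals pass to the limit if the integrators converge uniformly with bounded variations and the integrands converge uniformly to a function having one-sided limits. This is seen by approximating that function uniformly by step functions. In particular,
\[
\int f'f(X^n_-)\,d[Z^n]\longrightarrow\int f'f(X_-)\,d[Z].
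\]
Next consider $\sum_{s\le t}\tilde R(X^n_{s-},\Delta Z^n_s)$. If $\ep$ is not the size of a jump of $Z$, the terms with $|\Delta Z^n_s|>\ep$ converge by continuity of $\tilde R$. By Lemma \ref{ode}(iii), the others contribute at most $C\ep\Lambda^n_t+o(1)\tr[Z^n]_t$ as $\ep\to0$, uniformly in $n$. So the sum converges to $\sum_{s\le t}\tilde R(X_{s-},\Delta Z_s)$. Passing to the limit in \eqref{disc} gives \eqref{sde} and $\Delta K=\kappa(X_-,\Delta Z)$.

It remains to identify $K^c$. Fix $p\in\bar D$. Integrating \eqref{normal} along $y^{x,z}$ and using $|y^{x,z}-x|\le C|z|$, we get
\[
\ip{p-x}{\kappa(x,z)}+\big(r_0^{-1}|p-x|^2+C|z|+C|z|^2\big)\ell(x,z)\ge0.
\]
Apply this to each step and pass to the limit. It follows that the measure
\[
\ip{p-X_-}{dK}+\big(r_0^{-1}|p-X_-|^2+C|\Delta Z|+C|\Delta Z|^2\big)\,d\Lambda^*
\]
is nonnegative, and hence so is its nonatomic part. Write $dK^c=\nu\,d(\Lambda^*)^c$ and let $p$ run through a countable dense set. For $d(\Lambda^*)^c$-a.e.\ $t$ we obtain
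\[
\ip{p-X_t}{\nu_t}+r_0^{-1}|p-X_t|^2\ge0\quad\text{for all }p\in\bar D.
\]
If $\nu_t\ne0$, this means that $X_t\in\partial D$ and $\nu_t/|\nu_t|\in\cN_{X_t}$. This proves \eqref{refl}.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(A)}, {\rm(B)}, {\rm(F)} and one of {\rm(U1)--(U3)}. Then \eqref{sde} has a unique strong solution $(X,K)$, and for every $q>0$,
\begin{equation}\label{conv}
\max_{k:\,t^n_k\le q}\big(|\bar X^n_{t^n_k}-X_{t^n_k}|+|\bar K^n_{t^n_k}-K_{t^n_k}|\big)\arrowp0.
\end{equation}
Moreover $(\bar X^n_t,\bar K^n_t)\arrowp(X_t,K_t)$ whenever $\Delta Z_t=0$ a.s. If $Z$ is continuous, this convergence is uniform on bounded intervals.
\end{theorem}
\begin{proof}
Take two subsequences of $\{(X^n,K^n,Z^n)\}$. Along further subsequences they converge jointly in law, in the product topology, to $((X,K,Z),(X',K',Z))$ with $X_0=X_0'$.

The limit $Z$ is a semimartingale for the joint filtration. To see this, consider elementary integrands whose values are continuous functions, bounded by $1$, of finitely many past values of the limit processes. Choose all positive times involved outside the countable set of fixed discontinuities. The resulting integrals are limits in law of elementary integrals against the original $Z$, with integrands bounded by $1$. Hence they are bounded in probability. By approximation and right continuity this extends to all elementary integrands bounded by $1$, and the Bichteler--Dellacherie theorem applies.

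The stochastic integrals in \eqref{sde} are limits of Riemann sums, so they are unchanged by this enlargement of the filtration. Theorems \ref{weak} and \ref{uniq} give $(X,K)=(X',K')$. Thus all joint limit laws are carried by the diagonal. By \cite[Lemma 1.1]{GK}, $(X^n,K^n,Z^n)$ converges in probability in $J_1$. Its limit $(X,K,Z)$ is adapted and has the law of a solution, so it is a strong solution. It is unique by Theorem \ref{uniq}.

To prove \eqref{conv}, pass to a subsequence converging a.s. Both $(X^n,K^n,Z^n)$ and $(X_{\pi^n},K_{\pi^n},Z^n)$ tend to $(X,K,Z)$ in $J_1$. If $s_n\to t$, the values of either sequence at $s_n$ can accumulate only at $(X,K,Z)_{t-}$ or $(X,K,Z)_t$ \cite[Proposition 3.6.5]{EK}. If $\Delta Z_t=0$, these points coincide. Otherwise the common coordinate $Z^n_{s_n}$ selects the same point for both sequences. Their difference therefore tends to $0$ locally uniformly, which is \eqref{conv}.

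The remaining statements follow from \eqref{conv} and the bound
\[
|\bar X^n_t-X^n_t|+|\bar K^n_t-K^n_t|\le C|Z_{t^n_{k+1}}-Z_{t^n_k}|,\qquad t\in[t^n_k,t^n_{k+1}).\qedhere
\]
\end{proof}

\section{Failure of convergence in higher dimensions}

\begin{theorem}\label{counter}
Let $d\ge3$, $\alpha\in(0,1)$ and $\gamma=2\alpha/(1+\alpha)$. There exist a convex $C^{1,\alpha}$ domain $D\subset\R^d$ satisfying {\rm(A)} and {\rm(B)}, a coefficient $f\in C^\infty_c(\R^d,\R^{d\times3})$, a point $X_0\in\bar D$, and a bounded semimartingale $Z$ with
\[
\sum_s|\Delta Z_s|^p<\infty\quad\text{for all }p>1+\gamma,
\]
such that, for the partitions $t^n_k=k2^{-n}$, the variables $\bar X^n_1$ do not converge in law. For these data \eqref{sde} has neither uniqueness in law nor pathwise uniqueness.
\end{theorem}

Since $\gamma\to0$ as $\alpha\to0$, this proves all three optimality statements of the introduction. In the construction, a solution performs a random walk along a parabola in $\partial D$. Forward jumps press nearby solutions against a twisted part of the boundary, where a shear separates them. Backward jumps lift them off the boundary, so the separation is not undone.

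\begin{proof}
It suffices to treat $d=3$ and then take the product with $\R^{d-3}$. Fix an integer $k\ge2/(1-\gamma)$, a small $c_0>0$, and then a large $j_0$. For $j\ge j_0$ put
\begin{gather*}
h_j=2^{-kj},\quad w_j=h_j^{2/(1+\alpha)},\quad \theta_j=c_0w_j^\alpha=c_0h_j^\gamma,\quad L_j=2^{-j}/h_j,\quad N_j=\lceil j^2/(\theta_jh_j)\rceil,\\
\rho_j=\exp\Big(-\sum_{i=1}^{j-1}i^2\Big),\qquad \ep_j=\rho_j^{1-\alpha/2},\qquad \eta_j=\rho_j^{1+\alpha/2}.
\end{gather*}
Constants will not depend on $j$ or $j_0$. We write $O_*(r)$ for a quantity bounded by $C^jr$. Every positive power of $\rho_j$ decays faster than $e^{-Cj^2}$.

\emph{Step 1. The domain.} Choose smooth, nonnegative, $1$-periodic functions $\chi,\chi_1$ that vanish near the integers, with $\int_0^1\chi=1$ and $\chi_1=1$ near $\supp\chi$. Let
\[
B_j=[2^{-j},2^{-j+1}],\qquad B_j'=[2^{-j}+h_j,2^{-j+1}].
\]
Define $\theta(s)=\theta_j\chi(s/h_j)$ on $B_j'$ for $j\ge j_0$, and $\theta=0$ elsewhere. Take $\omega\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
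\[
b_j=\mathbf 1_{B_j}(x_1)\theta(x_1)x_2\,\omega(x_2/w_j),\qquad
\psi=x_1^2+|x_2|^{1+\alpha}+\sum_{j\ge j_0}b_j.
\]
Let $D=\{x_3>\psi(x_1,x_2)\}$.

The functions $b_j$ are smooth and have disjoint supports. With $C$ independent of $c_0$,
\[
|\partial_1^2b_j|\le Cc_0,\qquad|\partial_1\partial_2b_j|\le Cc_0w_j^{(\alpha-1)/2},\qquad|\partial_2^2b_j|\le Cc_0w_j^{\alpha-1}.
\]
On $\{|x_2|\le w_j\}$ the Hessian of $x_1^2+|x_2|^{1+\alpha}$ is at least $\operatorname{diag}(2,\alpha w_j^{\alpha-1})$. Hence $\psi$ is convex for small $c_0$, and (A) holds. The bounds $|\nabla b_j|\le Cw_j^\alpha$ and $|\nabla^2b_j|\le Cw_j^{\alpha-1}$ show that $\nabla\psi$ is globally $\alpha$-H\"older. So $D$ is of class $C^{1,\alpha}$, and its normal is uniformly continuous, which gives (B).

Put $H=x_3-x_1^2$. In the region visited below, where $x_1$ is close to $B_j$ and $|x_2|=O_*(\rho_j)$, the set $\bar D$ is given by
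\begin{equation}\label{loc}
H\ge\theta(x_1)x_2+|x_2|^{1+\alpha}.
\end{equation}
The parabola $\Gamma(s)=(s,0,s^2)$ lies in $\partial D$, and $\nu(s)=(-2s,-\theta(s),1)$ is an inward normal vector at $\Gamma(s)$.

\emph{Step 2. The coefficient.} The first column of $f$ is $f_1=(1,H,2x_1)$. For $x_1\in B_j'$ let
\[
f_2=-\ep_j\chi_1(x_1/h_j)\nu(x_1),\qquad f_3=\ep_j(0,\theta(x_1),-\theta'(x_1)).
\]
For $x_1\in B_j\setminus B_j'$ let $f_2=0$ and $f_3=\ep_j\chi(x_1/h_j)e_2$, where $e_2=(0,1,0)$. Elsewhere let $f_2=f_3=0$. These fields are smooth, because $\ep_jh_j^{-n}\to0$ as $j\to\infty$ for every $n$. We multiply $f$ by a cutoff equal to $1$ on the unit ball, which contains all paths considered below. Let $X_0=0$.

\emph{Step 3. The semimartingale.} The process $Z$ moves only by jumps, grouped in blocks. Block $j$ follows block $j+1$ and takes $Z$ from $(2^{-j},0,0)$ to $(2^{-j+1},0,0)$. It consists, in order, of:
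\begin{itemize}
\item[(a)] the jump $(0,0,\rho_{j+1}/\ep_j)$;
\item[(b)] the jump $(h_j,0,0)$;
\item[(c)] a walk with forward steps $(h_j,h_j^2,0)$ and backward steps $(-h_j,0,h_j^2)$;
\item[(d)] a jump that returns $Z^2$ and $Z^3$ to $0$.
\end{itemize}
In (c) write $Z^1=2^{-j}+Sh_j$, so that $S$ starts at $1$. Until $N_j$ backward steps have been made, the walk goes forward at $S=1$, goes backward at $S=L_j$, and follows independent fair coins elsewhere. Afterwards it goes straight to $L_j$. It thus makes exactly $N_j$ backward and $N_j+L_j-1$ forward steps.

Number all jumps other than those of type (a) by $i=1,2,\dots$, in reverse order, and place the $i$th at time $4^{-i}$. If $i(j)$ is the number of jump (b) of block $j$, place jump (a) of that block at $\frac344^{-i(j)}$. All these times are deterministic. With $Z_0=0$ we obtain a bounded c\`adl\`ag process.

We check that $Z$ is a semimartingale in its augmented natural filtration. We have $L_j\le N_j$ and $N_jh_j^2\le Cj^24^{-j}$. Hence $Z^2$ and $Z^3$ have finite variation, and the coin steps of $Z^1$ sum to a square integrable martingale. A coin step increases $(S-(L_j+1)/2)^2$ by $1$ on average, while a forced step from an endpoint decreases it by $L_j-2$. The expected number of steps of the walk not decided by a coin is therefore at most $C(N_j/L_j+L_j)$. Their expected total length is at most $Cj^22^{-j}$, so the rest of $Z^1$ has finite variation. Finally, $\sum|\Delta Z|^p<\infty$ for $p>1+\gamma$, because $N_jh_j^p\le Cj^2h_j^{p-1-\gamma}$.

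\emph{Step 4. The first subsequence.} Since $f_1(\Gamma)=\Gamma'$, we have $\vf(0,(2^{-j},0,0))=\Gamma(2^{-j})$. Moreover, each jump of block $j$ carries $\Gamma(Z^1_{t-})$ to $\Gamma(Z^1_t)$. Indeed, jumps (a) and (d) cause no motion. Jump (b) follows $\Gamma$. So does a forward step, in which the reflection cancels the contribution of $f_2$. A backward step follows the curve $(s,0,s^2+h_j\ep_j\theta(s))$ without reflection.

For $n=2i(j)+2$, the first cell of the partition contains exactly the blocks preceding block $j$. Every later jump lies in a cell of its own. Hence
\begin{equation}\label{first}
\bar X^n_1=\Gamma(2^{-j_0+1}),\qquad n=2i(j)+2.
\end{equation}
For $n=2i(j)+1$ the only change is that jumps (a) and (b) of block $j$ share a cell. We shall show that the resulting perturbation grows to a fixed size.

\emph{Step 5. The effect of one jump.} When $Z^1=\xi$, describe a point $x\in\bar D$ by $\lambda=x_1-\xi$, $\sigma=x_2$ and $H$. Suppose that before a jump of block $j$,
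\begin{equation}\label{hyp}
|\lambda|+|\sigma|\le j\rho_j,\qquad H\le\eta_j.
\end{equation}
Here $H\ge0$ by \eqref{loc}, since $\theta$ vanishes near $\xi$. We claim that after the jump we still have $H\le\eta_j$, and that the new coordinates are
\begin{equation}\label{map}
\lambda^+=\lambda+\tau\sigma+O_*(\eta_j),\qquad\sigma^+=e^G\sigma+O_*(\eta_j).
\end{equation}
For a forward step, $G=\theta_jh_j(1+O(\theta_j))$ and $|\tau|\le C_1G$. For every other jump, $G=\tau=0$.

We drop the index $j$ from $h,\rho,\ep,\eta$. Suppose that a Lipschitz path $\tilde x$ in $\bar D$ satisfies $\dot{\tilde x}=f(\tilde x)z+\tilde a+e$, where $|z|\le1$ and $\tilde a$ is zero or an inward normal vector at $\tilde x$. Convexity and Gronwall's lemma give
\begin{equation}\label{stab}
\sup_{u\le1}|y^{x,z}_u-\tilde x_u|\le C\Big(|x-\tilde x_0|+\int_0^1|e|\,du\Big).
\end{equation}

Jumps (a) and (d) cause no motion, since $f_2$ and $f_3$ vanish near the ends of $B_j$. For jump (b) and for a backward step, apply \eqref{stab} to the path
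\[
\tilde x_1=\xi+\lambda\pm hu,\qquad\tilde x_2=\sigma,\qquad H(\tilde x)=\eta+h\ep\theta(\tilde x_1).
\]
It lies in $\bar D$ by \eqref{loc}, because $|\sigma|\le h\ep$ and $|\sigma|^{1+\alpha}\le\eta$. It satisfies the equation with $\tilde a=0$ and $|e|=h\eta$. This proves \eqref{map} for these jumps.

For a forward step use the parameter $s=\xi+hu$. The vector field is then $f_1(x)-(p\nu)(x_1)$, where $p(s)=h\ep\chi_1(s/h)$. Let $v$ solve the linear equation
\[
v'=f_1'(\Gamma)v+\mu\nu,\qquad v(\xi)=\lambda\Gamma'(\xi)+\sigma e_2,
\]
where $\mu$ is determined by the constraint $\ip v\nu=0$. On this tangent plane,
\[
f_1'(\Gamma)v=(0,\theta v_2,2v_1),\qquad \mu=(\theta'+\theta^2)v_2/|\nu|^2.
\]
Let $T(s)$ be the unit vector in the direction $(-2s\theta,1+4s^2,\theta)$. It is orthogonal to $\Gamma'$ and $\nu$, and it equals $e_2$ at both ends of the step. Write $v=\hat\lambda\Gamma'+\hat\sigma T$. Since $\Gamma''=f_1'(\Gamma)\Gamma'$, scalar multiplication by $T$ and by $\Gamma'$ gives
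\begin{align*}
\hat\sigma'&=(\theta T_2^2+2T_1T_3)\hat\sigma=(\theta+O(\theta^2))\hat\sigma,\\
|\Gamma'|^2\hat\lambda'&=(4sT_1+2T_3)\hat\sigma=O(\theta)\hat\sigma.
\end{align*}
At the end of the step, therefore, $(v_1,v_2)=(\lambda+\tau\sigma,e^G\sigma)$ with $G$ and $\tau$ as claimed. Throughout the step $v$, $v'$ and $\mu$ are $O_*(\rho)$.

Let $\tilde x(s)$ be the point of $\partial D$ with the same first two coordinates as $\Gamma(s)+v(s)$. The third coordinates differ by
\[
v_1^2+(\theta(s+v_1)-\theta(s))v_2+|v_2|^{1+\alpha}.
\]
This function and its derivative are $O_*(\rho^{1+\alpha})$. The normal $\tilde\nu=(-\nabla\psi,1)$ at $\tilde x$ equals $\nu(s)+O_*(\rho^\alpha)$. Hence
\[
\tilde x'=f_1(\tilde x)-(p\nu)(\tilde x_1)+(p(s)+\mu)\tilde\nu+O_*(\rho^{1+\alpha}+\ep\rho^\alpha),
\]
and the error is $O_*(\eta)$. We have $p+\mu\ge0$, because $\mu=0$ off $\supp\theta$, while $p=h\ep\ge|\mu|$ on $\supp\theta$. Also $|x-\tilde x(\xi)|\le\eta$. Now \eqref{stab} yields \eqref{map}.

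It remains to bound $H$. By the comparisons just made, the true path satisfies $|x_2|+|H|=O_*(\rho)$, and so $|x_2|^{1+\alpha}\le\eta$. In jump (b) or a backward step, $H-h\ep\theta(x_1)$ is constant while the path is in $D$, and it is at most $|x_2|^{1+\alpha}$ on $\partial D$. In a forward step, $H-\theta(x_1)x_2$ equals $|x_2|^{1+\alpha}$ on $\partial D$. Its derivative in $D$ is
\[
-p|\nu|^2-\theta H-(1+2px_1)\theta'x_2,
\]
with $p,\nu,\theta$ evaluated at $x_1$. This is nonpositive, since the last two terms vanish off $\supp\theta$ and are $O_*(\rho)$ on it. In each case the function considered equals $H$ at both ends of the step. Hence $H\le\eta$ at the end, and the claim is proved.

\emph{Step 6. The second subsequence.} Let $n=2i(j)+1$. The merged jump $(h_j,0,\rho_{j+1}/\ep_j)$ starts at $\Gamma(2^{-j})$. Apply \eqref{stab} to the path
\[
\tilde x_1=2^{-j}+h_ju,\qquad\tilde x_2=\rho_{j+1}\int_0^u\chi(r)\,dr,\qquad H(\tilde x)=\rho_{j+1}^{1+\alpha}.
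\]
It shows that after this jump $\lambda$, $\sigma-\rho_{j+1}$ and $H$ are all $O(\rho_{j+1}^{1+\alpha})$.

We prove by induction over the remaining jumps that in each block $l$, $j_0\le l\le j$,
\begin{equation}\label{ind}
\rho_{l+1}/2\le\sigma\le2\rho_l,\qquad|\lambda|\le(C_1+1)\sigma,\qquad H\le\eta_l.
\end{equation}
These bounds imply \eqref{hyp}, and the bound on $H$ is preserved by Step 5. While they hold, the errors in \eqref{map}, divided by $\sigma$, are at most $C^le^{l^2}\rho_l^{\alpha/2}$. Block $l$ has at most $C^l$ jumps, so these relative errors add up to at most $2^{-l}$. The numbers $G$ are nonnegative, and their sum over block $l$ is
\[
(N_l+L_l-1)\theta_lh_l(1+O(\theta_l))=l^2+O(l^2\theta_l)=\log(\rho_l/\rho_{l+1})+O(l^2\theta_l).
\]
The total error in $\log\sigma$ is thus at most $C\sum_{l\ge j_0}(2^{-l}+l^2\theta_l)$, which is less than $\log2$ for large $j_0$. This preserves the bounds on $\sigma$, and it gives $\sigma\ge\rho_l/2$ at the end of block $l$. Up to constant multiples of the same relative errors, one jump changes $r=|\lambda|/\sigma$ to at most
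\[
(r+C_1G)e^{-G}\le\max(r,C_1).
\]
This preserves the bound on $\lambda$ and proves \eqref{ind}.

For every $j\ge j_0$ and $n=2i(j)+1$, the second coordinate of $\bar X^n_1$ is therefore at least $\rho_{j_0}/2$. For $n=2i(j)+2$ it is $0$, by \eqref{first}. Hence $\bar X^n_1$ does not converge in law.

By Theorem \ref{weak}, the two subsequences have limit points that are weak solutions of \eqref{sde}. Since $Z$ is constant near $t=1$, these solutions have different laws at time $1$. Pathwise uniqueness fails as well, since otherwise the proof of Theorem \ref{main} would give convergence.
\end{proof}

\begin{remark}
The semimartingale in Theorem \ref{counter} is not a L\'evy process. We do not decide whether convergence can fail for a L\'evy process in a convex domain of dimension $d\ge3$ that does not satisfy (P). Nor do we claim that $1+\gamma$ is the best exponent for a fixed $\alpha\in(0,1)$.
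\end{remark}

\end{document}
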